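\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\n}{\mathcal N}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\DeclareMathOperator{\Div}{div}

\title[Axisymmetric transonic shocks]{A short proof of the stability of 3-D axisymmetric transonic shocks in divergent nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
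We give a short proof of Y.~Park's theorem that a radial transonic shock solution of the steady full Euler system in a conical nozzle is stable under axisymmetric perturbations, with swirl, of the supersonic flow and the exit pressure. We label each streamline by the angle at which it leaves the nozzle. In these coordinates the flow is an explicit function of two scalar unknowns and the exit condition causes no loss of derivatives, so that one contraction gives both existence and uniqueness. The proof covers every H\"older exponent in $(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Courant and Friedrichs \cite[\S147]{CF} described how a supersonic flow in the widening part of a de Laval nozzle responds to a high receiver pressure. The flow becomes subsonic across a shock, and the shock settles where the pressure at the exit takes the prescribed value. Radial solutions of the full Euler system in a cone behave exactly in this way (see \cite{Yuan}). The stability problem asks whether the picture survives when the data are no longer radial.

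Early multidimensional results, such as \cite{ChF,XY}, concern flat or almost flat nozzles, where the unperturbed shock has no preferred position. For divergent nozzles, Bae and Feldman \cite{BF} proved stability in a non-isentropic potential model. For the full Euler system, the 2-D case was treated in \cite{LY,LXY13} and the axisymmetric case without swirl in \cite{LXY10}. General 3-D perturbations were treated in \cite{LXuY} under a condition on the background solution, and in \cite{Weng} in a hemispherical shell.

We know of three proofs for axisymmetric flows with swirl in a cone. Y.~Park \cite{Park} allows any opening angle. His flows and exit pressures are $C^{1,\alpha}$ away from the wall but only $C^\alpha$ up to it, with $\alpha\in(\frac23,1)$. He solves an auxiliary free boundary problem by the Schauder fixed point theorem and then finds the shape of the shock by the weak implicit function theorem of \cite{BF}. Each of the two stages needs its own uniqueness proof in a weaker norm. H.~Park \cite{HPark} reaches $\alpha\in(\frac12,1)$, for half-angles below $\pi/2$, with a Helmholtz decomposition and the same two existence tools. Weng, Xie and Xin \cite{WXX} use a Lagrangian transformation and a first order elliptic system coupled with transport equations. They also perturb the wall, which we do not, but their exit pressure is $C^{1,\alpha}$ up to and beyond the wall.

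In this paper, we prove the theorem of \cite{Park}, for all $\alpha\in(0,1)$, by one application of the contraction mapping principle.

The main point is the choice of coordinates. In Eulerian coordinates, the entropy is one unknown function composed with another. In the usual Lagrangian coordinates, the exit pressure is evaluated at an unknown angle. At the regularity considered here, either composition loses a derivative when two solutions are subtracted. We label a streamline by \emph{the angle at which it meets the exit}, and both compositions disappear. Only the given supersonic flow is still composed with the unknowns, and it has a derivative to spare. The unknowns are the displacement $g$ of the shock and the angle $z$ through which a streamline has moved since it crossed the shock. The whole flow is given by formulas in $(z,g)$, so no transport equation has to be solved. The linearized problem is a compact perturbation of a scalar Dirichlet problem on a fixed rectangle. As far as we know, this labelling has not been used for the problem before.

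The other ingredients come from earlier work. Streamline coordinates go back to von Mises. Li, Xin and Yin \cite{LXY13} used them to reduce the 2-D problem to a scalar nonlocal elliptic equation in the same weighted spaces, and the square root of the stream function, which we use in \S\ref{subunique}, was introduced for the axisymmetric problem in \cite{WXX}. One point of the shock is fixed by a solvability condition, as in \cite{LY,LXY13,Park}. Our proof that the linearized problem has no kernel adapts the eigenfunction and sign argument of \cite{Park} (see also \cite{BF}), with the ordinary Neumann eigenfunctions of a spherical cap in place of a singular Sturm--Liouville problem. We remove the singularity at the axis by multiplying by $\cos\vphi$, which is a scalar form of the device in \cite{BW,Park}. Reflection at the corners is also used in \cite{Park}.

Section \ref{secproblem} states the theorem and rewrites the problem as an equation for $(z,g)$. Section \ref{seclinear} shows that the linearized equation is invertible. Section \ref{secproof} proves existence and uniqueness. Section \ref{secappendix} proves the elementary facts about weighted H\"older spaces that are used on the way.

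\section{Problem and Theorem}\label{secproblem}

\subsection{Preliminary}
Fix $\gam>1$. A steady flow $U=(\rho,\bu,p)$ of a polytropic gas satisfies
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=0,\qquad \Div(\rho\bu B)=0,
\end{equation}
where $B=\frac12|\bu|^2+\frac{\gam p}{(\gam-1)\rho}$. We write $S=p/\rho^\gam$ for the entropy and $c=\sqrt{\gam p/\rho}$ for the sound speed. At a shock with upstream state $U_-$, downstream state $U$ and unit normal $\bm\nu$ pointing downstream, the Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[\rho\bu\cdot\bm\nu]=0,\qquad [\bu_{\rm tan}]=0,\qquad [B]=0,\qquad [\rho(\bu\cdot\bm\nu)^2+p]=0.
\end{equation}
Here $[\,\cdot\,]$ is the jump and $\bu_{\rm tan}$ is the tangential part of $\bu$.

Let $(r,\theta,\vphi)$ be spherical coordinates, with $\theta$ the polar angle, and let $\bu=u_r\be_r+u_\theta\be_\theta+u_\vphi\be_\vphi$. The flow is \emph{axisymmetric} if $(\rho,u_r,u_\theta,u_\vphi,p)$ does not depend on $\vphi$. We identify $U$ with these five functions, and we put $L=r\sin\theta\,u_\vphi$.

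For $q,S>0$, consider the equation
\begin{equation}\label{bern}
\frac{q^2}{2\rho^2}+\frac{\gam}{\gam-1}S\rho^{\gam-1}=K.
\end{equation}
The $\rho$-derivative of the left side is $(c^2-q^2/\rho^2)/\rho$, which is positive on the subsonic interval $\{\rho:\gam S\rho^{\gam+1}>q^2\}$. So \eqref{bern} has at most one root in this interval. We denote it by $\varrho(q,S,K)$. The function $\varrho$ is smooth and its domain is open.

\begin{lem}\label{lemreduce}
{\rm(i)} An axisymmetric $C^1$ flow with $\rho,p,u_r>0$ solves \eqref{euler} if and only if, off the axis,
\begin{gather}
\pt_r(r^2\rho u_r\sin\theta)+\pt_\theta(r\rho u_\theta\sin\theta)=0,\label{mass}\\
\bu\cdot\nabla S=\bu\cdot\nabla B=\bu\cdot\nabla L=0,\label{transport}\\
\rho\bu\cdot\nabla(ru_\theta)+\pt_\theta p-\rho u_\vphi^2\cot\theta=0.\label{momentum}
\end{gather}
{\rm(ii)} If $\bu_-\cdot\bm\nu>c_-$ and $0<\bu\cdot\bm\nu<c$, then the last condition in \eqref{RH} can be replaced by
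\begin{equation}\label{Sjump}
S=G\Big(\frac{(\bu_-\cdot\bm\nu)^2}{c_-^2}\Big)S_-,\qquad
G(x):=\frac{2\gam x-\gam+1}{\gam+1}\Big(\frac{(\gam-1)x+2}{(\gam+1)x}\Big)^{\gam}.
\end{equation}
\end{lem}

\begin{proof}
(i) Equation \eqref{mass} is the first equation of \eqref{euler}. Given it, the other two say that $\mathbf M:=\rho(\bu\cdot\nabla)\bu+\nabla p$ and $\bu\cdot\nabla B$ vanish. The left side of \eqref{momentum} is $r\mathbf M\cdot\be_\theta$, while
\[
r\sin\theta\,\mathbf M\cdot\be_\vphi=\rho\bu\cdot\nabla L,\qquad
\mathbf M\cdot\bu=\rho\bu\cdot\nabla B-\frac{\rho^\gam}{\gam-1}\bu\cdot\nabla S.
\]
Since $\bu,\be_\theta,\be_\vphi$ form a basis, the claim follows off the axis. On the axis, \eqref{euler} follows by continuity.

(ii) We use the classical shock relations \cite[Chapter III]{CF}: if $\bu_-\cdot\bm\nu>c_-$, then \eqref{RH} has exactly one solution other than $U_-$, and this solution satisfies $0<\bu\cdot\bm\nu<c$ and \eqref{Sjump}. The modified conditions have no other solution with $0<\bu\cdot\bm\nu<c$. Indeed, they prescribe $q=\rho\bu\cdot\bm\nu$, $\bu_{\rm tan}$, $B$ and $S$, and hence $\rho=\varrho(q,S,B-\frac12|\bu_{\rm tan}|^2)$.
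\end{proof}

On the domains considered below, \eqref{mass} is equivalent to the existence of a \emph{stream function} $\psi$ with
\begin{equation}\label{psi}
\pt_\theta\psi=r^2\rho u_r\sin\theta,\qquad \pt_r\psi=-r\rho u_\theta\sin\theta,\qquad \psi|_{\theta=0}=0.
\end{equation}

\subsection{Radial transonic shock solution}
Let $0<r_0<r_1$ and $0<\theta_1<\pi$. The nozzle is $\n=\{r_0<r<r_1,\ \theta<\theta_1\}$, and its cross section is the cap $\Sigma=\{\theta<\theta_1\}$ of the unit sphere.

We fix a radial transonic shock solution with its shock at $r=r_s\in(r_0,r_1)$. It consists of a supersonic and a subsonic solution $U_0^\pm=(\rho_0^\pm,u_0^\pm\be_r,p_0^\pm)(r)$ of \eqref{euler}, with $u_0^->c_0^-$ and $0<u_0^+<c_0^+$, which satisfy \eqref{RH} at $r_s$. It is determined by the state at $r_0$ and the exit pressure $p_c=p_0^+(r_1)$; see \cite{Yuan}. The flow $U_0^-$ is smooth and supersonic on $[r_0,r_1]$, and $U_0^+$ is smooth and subsonic on a neighborhood of $[r_s,r_1]$. The two flows have the same constant values $r^2\rho u=m_0$ and $B=B_0$, and each has a constant entropy $S_0^\pm$. Differentiating \eqref{bern}, we see that both satisfy
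\begin{equation}\label{radial}
p'=c^2\rho'=\frac{2\rho u^2c^2}{r(c^2-u^2)}.
\end{equation}

Let $S_*(r)=G\big((u_0^-/c_0^-)^2(r)\big)S_0^-$ be the entropy behind a radial shock placed at $r$. We will need the two inequalities
\begin{equation}\label{signs}
\kappa:=(u_0^--u_0^+)(r_s)>0,\qquad S_*'(r_s)>0.
\end{equation}
The first holds because $u/c$ is an increasing function of $u$ when $B=B_0$. For the second, \eqref{radial} shows that $\rho_0^-$ and $c_0^-$ have negative derivatives, so $u_0^-/c_0^-$ has a positive derivative. Moreover $G(1)=1$ and
\[
\frac{G'(x)}{G(x)}=\frac{2\gam(\gam-1)(x-1)^2}{x(2\gam x-\gam+1)((\gam-1)x+2)}>0\qquad\text{for }x>1.
\]

\subsection{Problem and main result}
Fix $\alpha\in(0,1)$. On a subdomain of $\n$, let $d$ be the distance to the part of its boundary that lies on the wall $\{\theta=\theta_1\}$. On $\Sigma$, let $d$ be the distance to $\pt\Sigma$. Set
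\begin{equation}\label{norms}
\begin{aligned}
\|h\|_0&=\sup d^{1-\alpha}|h|+\sup_{x\ne x'}\min\{d(x),d(x')\}\frac{|h(x)-h(x')|}{|x-x'|^\alpha},\\
\|h\|_{k+1}&=\sup|h|+\|\nabla h\|_k\qquad(k=0,1).
\end{aligned}
\end{equation}
We use Cartesian coordinates and components in $\n$, and a fixed smooth chart on $\ol\Sigma$. Thus $\|\cdot\|_1$ and $\|\cdot\|_2$ are the norms written $\|\cdot\|_{1,\alpha}^{(-\alpha)}$ and $\|\cdot\|_{2,\alpha}^{(-1-\alpha)}$ in \cite{Park}. Let $E_k$ be the Banach space of $C^k$ functions with $\|h\|_k<\infty$. Constants $C$, and all smallness conditions, depend only on \emph{the data}, by which we mean $\gam,r_0,r_1,\theta_1,\alpha$ and the radial solution.

\begin{problem}[Transonic shock problem]\label{pb1}
Let $U_-$ be an axisymmetric supersonic solution of \eqref{euler} in $\n$, and let $p_{ex}$ be an axisymmetric function on $\Sigma$, with
\begin{equation}\label{data}
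\|U_--U_0^-\|_{C^{2,\alpha}(\ol\n)}\le\sigma,\qquad \|p_{ex}-p_c\|_1\le\sigma.
\end{equation}
Find a shock $\Gam_f=\n\cap\{r=f(\theta)\}$ and an axisymmetric subsonic flow $U\in C^0(\ol{\n_f^+})\cap C^1(\n_f^+)$ in $\n_f^+=\n\cap\{r>f(\theta)\}$ such that
\begin{itemize}
\item[(i)] \eqref{euler} holds in $\n_f^+$ and \eqref{RH} holds on $\Gam_f$;
\item[(ii)] $u_\theta=0$ on the wall $\theta=\theta_1$;
\item[(iii)] $p=p_{ex}$ on the exit $r=r_1$.
\end{itemize}
\end{problem}

\begin{thm}\label{mainthm}
Let $\alpha\in(0,1)$. There are positive constants $\sigma_0,\eps_0,C_0$, depending only on the data and satisfying $C_0\sigma_0\le\eps_0$, such that for $\sigma\le\sigma_0$ Problem \ref{pb1} has a solution with
\begin{equation}\label{estimate}
\|f-r_s\|_{2}+\|U-U_0^+\|_{1}\le C_0\sigma,
\end{equation}
the norms being taken on $\Sigma$ and $\n_f^+$. It is the only solution for which the left side of \eqref{estimate} is at most $\eps_0$.
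\end{thm}

By \eqref{Sjump}, this solution satisfies the entropy condition $S>S_-$ on $\Gam_f$.

\begin{remark}\label{rmkstream}
In \cite{Park} it is also assumed that $\alpha>\frac23$, that $\bu_-$ is tangent to the wall, and that $B_-=B_0$ at the entrance, so that $B_-\equiv B_0$. The result is stated there both for $(f,U)$ and for the unknowns $(f,\Phi,2\pi L,S)$, where $\Phi=\psi/(r\sin\theta)$. Theorem \ref{mainthm} contains the second statement as well.

In that statement, the flow is defined by \eqref{psi}, $u_\vphi=L/(r\sin\theta)$, $p=S\rho^\gam$ and $\rho=\varrho(|\nabla\times(\Phi\be_\vphi)|,S,B_0-\frac12u_\vphi^2)$. The equations are \eqref{transport} and \eqref{momentum}, the latter in vorticity form. The jump conditions are those of Lemma \ref{lemreduce}(ii), and $p=p_{ex}$ at the exit. Two conditions are imposed in integrated form: $[\rho\bu\cdot\bm\nu]=0$ as $\psi=\psi_-$ on $\Gam_f$, and the slip condition as $\psi=\psi_-(r_0,\theta_1)$ on the wall, with $\psi$ continuous at the rim of the exit. By \eqref{psi} and Lemma \ref{lemreduce}, near the radial solution this is Problem \ref{pb1} with the extra requirement $B\equiv B_0$, which our solution meets by \eqref{invariants} below. The estimate is stated for $(\nabla\times(\Phi\be_\vphi),u_\vphi\be_\vphi,S)$, where $\nabla\times(\Phi\be_\vphi)=\rho u_r\be_r+\rho u_\theta\be_\theta$. When $B=B_0$, the variables $(\rho u_r,\rho u_\theta,u_\vphi,S)$ and $U$ are smooth functions of each other near the radial solution. By Lemma \ref{lemspaces}(a),(e) below, the two estimates are therefore equivalent up to a constant factor.
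\end{remark}

\subsection{Functions on the meridian plane}
From now on we work in a plane through the axis, and we let $\theta$ range over $I=(-\theta_1,\theta_1)$. Then $f,\rho,u_r,p,\psi$ are even in $\theta$, the components $u_\theta,u_\vphi$ are odd, and \eqref{mass}--\eqref{momentum} and \eqref{psi} keep their form. For an even $f$ with $\|f-r_s\|_2$ small, put
\[
\Om_f=\{(r,\theta):f(\theta)<r<r_1,\ \theta\in I\},\qquad Q=(r_s,r_1)\times I.
\]
On $I$, $Q$ and $\Om_f$, the norms \eqref{norms} are taken with $d=\theta_1-|\theta|$ and with the coordinate derivatives. A function on $I$ is also regarded as a function on $Q$. The map
\[
T_f(t,\theta)=\big(t+\chi(t)(f(\theta)-r_s),\ \theta\big),\qquad \chi(t):=\frac{r_1-t}{r_1-r_s},
\]
takes $Q$ onto $\Om_f$.

We call $X=(X_1,X_2):\ol{\Om_f}\to\R^2$ an \emph{$\eps$-map} if $\|f-r_s\|_2+\|X-\mathrm{id}\|_2\le\eps$, the component $X_1$ is even and equals $r_1$ on $r=r_1$, and $X_2$ is odd and equals $\pm\theta_1$ on $\theta=\pm\theta_1$. The following facts are proved in Section \ref{secappendix}.

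\begin{lem}\label{lemspaces}
\begin{itemize}
\item[(a)] $E_1\subset C^\alpha\subset E_0$, where $C^\alpha$ is taken up to the boundary. Multiplication is bounded from $C^\alpha\times E_0$ to $E_0$ and from $E_1\times E_1$ to $E_1$. If $H$ is smooth near the closure of the range of $h_0\in E_1^n$, then $h\mapsto H(h)$ is a smooth map from a neighborhood of $h_0$ to $E_1$.
\item[(b)] The inclusion $E_1(I)\subset E_0(I)$ is compact.
\item[(c)] On $Q$, an odd function $h$ satisfies $\|h/\sin\theta\|_k\le C\|h\|_{k+1}$ for $k=0,1$. If $\phi=0$ on $\theta=0$ and $\nabla\phi=H\sin\theta$, then $\|\phi/\sin^2\theta\|_1\le C\|H\|_1$.
\item[(d)] For small $\eps$, an $\eps$-map $X$ is a $C^1$ diffeomorphism onto some $\ol{\Om_{\tilde f}}$, and $\|h\circ X\|_k\le C\|h\|_k$ for $k=0,1,2$. Inverses and compositions of $\eps$-maps are $C\eps$-maps. In particular $\|\tilde f-r_s\|_2\le C\eps$.
\item[(e)] Restriction to the meridian plane identifies axisymmetric functions in $E_1(\Sigma)$ or $E_2(\Sigma)$, and axisymmetric flows in $E_1(\n_f^+)$, with the functions and flows of the same class on $I$ and $\Om_f$ that have the parities above. The corresponding norms are equivalent.
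\end{itemize}
\end{lem}

\subsection{Restatement of Problem \ref{pb1} using streamlines labelled at the exit}\label{subrestate}
We write $(t,y)$ for the points of $Q$. Let
\begin{align*}
\mc X&=\{(z,g)\in E_2^{\rm odd}(Q)\times E_2^{\rm even}(I): z=0\text{ on }t=r_s\text{ and on }y=\pm\theta_1\},\\
\mc Y&=E_0^{\rm odd}(Q)\times E_1^{\rm odd}(I)\times E_1^{\rm even}(I).
\end{align*}
For a small $v=(z,g)\in\mc X$, define $X=(R,\Theta)$ by
\begin{equation}\label{X}
R=t+\chi(t)g(y),\qquad \Theta=y+z(t,y)-z(r_1,y).
\end{equation}
This is a $C\|v\|$-map of $Q$ onto some $\Om_f$. The curves $t\mapsto X(t,y)$ are to be the streamlines in the meridian plane. Note that $X(r_1,y)=(r_1,y)$. Put
\[
J=R_t\Theta_y-R_y\Theta_t,\qquad j=\frac{\sin\Theta}{\sin y}.
\]
A hat denotes the value at the shock, as a function of $y$. Thus $\hat R=R(r_s,\cdot)$ and $\hat U_-=U_-(\hat R,\hat\Theta)$. A normal vector and a tangent vector to the shock are
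\[
\mathbf n=\hat R\hat\Theta'\be_r-\hat R'\be_\theta,\qquad \bm\tau=\hat R'\be_r+\hat R\hat\Theta'\be_\theta.
\]
We define three functions of $y$ by
\begin{equation}\label{invariants}
m=\hat R\,\hat\jmath\,\hat\rho_-\hat\bu_-\cdot\mathbf n,\qquad
S=G\Big(\frac{(\hat\bu_-\cdot\mathbf n)^2}{\hat c_-^2|\mathbf n|^2}\Big)\hat S_-,\qquad B=\hat B_-,
\end{equation}
and then a state $U[v]$ on $Q$ by
\begin{equation}\label{state}
\begin{gathered}
\mathbf q=\frac{m}{R^2jJ}(R_t,R\Theta_t),\qquad u_\vphi=\frac{\hat R\,\hat\jmath}{Rj}\,\hat u_{-,\vphi},\\
\rho=\varrho\big(|\mathbf q|,S,B-\tfrac12u_\vphi^2\big),\qquad (u_r,u_\theta)=\mathbf q/\rho,\qquad p=S\rho^\gam.
\end{gathered}
\end{equation}
With this state, let $\mc F(v)=(F_1,F_2,F_3)$, where
\begin{equation}\label{F}
\begin{aligned}
F_1&=\pt_t(Ru_\theta)+\frac{R^2}{m}\Big(j(R_tp_y-R_yp_t)-J\rho u_\vphi\frac{u_\vphi}{\sin y}\cos\Theta\Big),\\
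F_2&=(\hat\bu-\hat\bu_-)\cdot\bm\tau,\\
F_3&=\frac{r_1^2}{m_0}\big(p(r_1,y)-p_{ex}(y)\big).
\end{aligned}
\end{equation}
Lemma \ref{lemlinear} and \eqref{V} below show that these definitions make sense when $v$ and $\sigma$ are small.

\begin{lem}\label{lemequiv}
Let $v\in\mc X$ and $\sigma$ be small, and let $U$ be an axisymmetric flow on $\Om_f=X(Q)$ with $\|U-U_0^+\|_1$ small. The following are equivalent.
\begin{itemize}
\item[(A)] $(f,U)$ solves Problem \ref{pb1}, and $\psi\circ X$ depends only on $y$.
\item[(B)] $U\circ X=U[v]$ and $\mc F(v)=0$.
\end{itemize}
\end{lem}

\begin{proof}
By smallness, Lemma \ref{lemreduce} applies. Under $X$ we have
\[
\pt_r=J^{-1}(\Theta_y\pt_t-\Theta_t\pt_y),\qquad \pt_\theta=J^{-1}(R_t\pt_y-R_y\pt_t).
\]
Suppose that $\psi\circ X$ is a function of $y$, and write its derivative as $\tilde m(y)\sin y$. Then the two differential relations in \eqref{psi} become
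\begin{equation}\label{flux}
(\rho u_r,\rho u_\theta)\circ X=\frac{\tilde m(y)}{R^2jJ}(R_t,R\Theta_t).
\end{equation}
So \eqref{flux} holds for some function $\tilde m$ exactly when \eqref{mass} holds and $\psi\circ X$ depends only on $y$. Both (A) and (B) include this statement, and we now assume it. Since $\Theta_t=0$ on $y=\pm\theta_1$, the slip condition holds. Also
\[
\rho\bu\cdot\nabla=\frac{\tilde m}{R^2jJ}\,\pt_t\quad\text{on axisymmetric scalars},\qquad \hat R\,\hat\jmath\,\hat\rho\hat\bu\cdot\mathbf n=\tilde m.
\]
By the second identity, $[\rho\bu\cdot\bm\nu]=0$ means $\tilde m=m$. By the first, \eqref{transport} means that $S$, $B$ and $L=Rju_\vphi\sin y$ do not depend on $t$. Hence \eqref{transport}, \eqref{Sjump} and $[B]=[u_\vphi]=0$ together are equivalent to the formulas for $S$, $B$ and $u_\vphi$ in \eqref{invariants} and \eqref{state}. For a subsonic flow, the formulas for $\rho$ and $p$ restate the definitions of $B$ and $S$. So the conditions considered so far hold exactly when $U\circ X=U[v]$.

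Three conditions remain: \eqref{momentum}, $[\bu\cdot\bm\tau]=0$ and the exit condition. The left side of \eqref{momentum}, multiplied by $R^2jJ/m$, is $F_1$. The other two conditions are $F_2=0$ and, because $\Theta(r_1,y)=y$, $F_3=0$.
\end{proof}

\section{Linearized Problem}\label{seclinear}

\subsection{Linearization of $\mc F$}
We first separate the perturbation of the data from the unknowns. Let $V\in E_1(I)^5$ have the parities of a flow. In \eqref{invariants}--\eqref{F}, replace $\hat U_-$ by $U_0^-(\hat R)+V$ and $p_{ex}$ by $p_c$. Call the resulting state $U[v,V]$ and the resulting triple $\mc G(v,V)$. These maps depend only on the data.

In the coefficients below, $\rho,u,p,c$ stand for $\rho_0^+,u_0^+,p_0^+,c_0^+$ evaluated at $t$. Put
\[
\beta=t^2u,\qquad a=\frac{uc^2}{c^2-u^2},\qquad
b=\frac{p\,(c^2+(\gam-1)u^2)}{(\gam-1)\rho u(c^2-u^2)}\,\frac{S_*'(r_s)}{S_*(r_s)},\qquad
\mc Dz=\frac{\pt_y(z\sin y)}{\sin y}.
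\]
By subsonicity and \eqref{signs}, the smooth functions $\beta,a,b$ are positive on $[r_s,r_1]$. By Lemma \ref{lemspaces}(c), $\mc D$ is bounded from $E_2^{\rm odd}$ to $E_1^{\rm even}$.

\begin{lem}\label{lemlinear}
Near $(0,0)$, the maps $(v,V)\mapsto U[v,V]\in E_1(Q)^5$ and $(v,V)\mapsto\mc G(v,V)\in\mc Y$ are smooth. They satisfy $U[0,0]=U_0^+(t)$ and $\mc G(0,0)=0$. The derivative $\mc L=D_v\mc G(0,0)$ is
\begin{equation}\label{L}
\mc L(z,g)=\Big((\beta z_t)_t+P_y,\ \ (\beta z_t)|_{t=r_s}-\kappa g',\ \ P|_{t=r_1}\Big),\qquad P:=a\mc Dz-bg.
\end{equation}
\end{lem}

\begin{proof}
1. Smoothness. The functions $R,\Theta$ and their first derivatives are continuous affine functions of $v$ with values in $E_1$. The function $w=\Theta-y$ is odd, so Lemma \ref{lemspaces}(a),(c) shows that
\[
j=\cos w+\cos y\,\frac{\sin w}{w}\,\frac{w}{\sin y}\in E_1
\]
depends smoothly on $v$. The state is a smooth pointwise function of these quantities, their traces on $t=r_s$, and $V$. At $(0,0)$ we have $j=J=1$, $m=m_0$, $S=S_0^+$ and $B=B_0$, so the state is $U_0^+(t)$. By Lemma \ref{lemspaces}(a), the state, $F_2$ and $F_3$ are smooth near $(0,0)$ with values in $E_1$. Each term of $F_1$ is an element of $E_1$ multiplied either by a first derivative of an element of $E_1$ or by $u_\vphi/\sin y$. Hence $F_1$ is smooth with values in $E_0$. The parities and the equality $\mc G(0,0)=0$ can be read off from the formulas.

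2. The derivative. Let $V=0$, and let a dot denote the derivative at $v=0$ in the direction $(z,g)$. We have $u_\vphi=0$ and $B=B_0$ for all $v$. Since $r^2\rho_0^-u_0^-=m_0$, we also have $m=m_0\hat\jmath\hat\Theta'$, and so
\[
|\mathbf q|=\frac{m_0}{R^2}\,\frac{\hat\jmath\,\hat\Theta'}{j\,\Theta_y}+O(\|v\|^2).
\]
The derivative of $j\Theta_y$ is $w\cot y+w_y=\mc Dw$, and $w-\hat w=z$. Also $(\be_r\cdot\mathbf n)^2/|\mathbf n|^2=1+O(\|v\|^2)$. With $q=|\mathbf q|$, it follows that
\[
\frac{\dot q}{q}=-\frac{2\chi g}{t}-\mc Dz,\qquad \dot S=S_*'(r_s)g,\qquad \dot u_\theta=tu\,z_t.
\]
Differentiating \eqref{bern} and $p=S\rho^\gam$ gives
\[
(c^2-u^2)\frac{\dot\rho}{\rho}=-u^2\frac{\dot q}{q}-\frac{c^2}{\gam-1}\frac{\dot S}{S},\qquad \dot p=c^2\dot\rho+p\frac{\dot S}{S}.
\]
Eliminating $\dot\rho$ and using \eqref{radial}, we obtain $\dot p=p'\chi g+\rho uP$. Therefore the derivative of $R_tp_y-R_yp_t$ is $\dot p_y-\chi g'p'=\rho uP_y$. Since $t^2\rho u=m_0$ and $\chi(r_1)=0$, this gives the first and third entries of \eqref{L}. The second follows from $F_2=(\hat u_r-u_0^-(\hat R))\hat R'+\hat u_\theta\hat R\hat\Theta'$.
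\end{proof}

\subsection{Dirichlet problem for a singular elliptic equation}
The principal part of \eqref{L} is
\[
\mc Az:=(\beta z_t)_t+a\,\pt_y\mc Dz=(\beta z_t)_t+a\Big(z_{yy}+z_y\cot y-\frac{z}{\sin^2y}\Big).
\]

\begin{lem}\label{lemdirichlet}
For each $F\in E_0^{\rm odd}(Q)$ there is exactly one $z\in E_2^{\rm odd}(Q)$ with $\mc Az=F$ in $Q$ and $z=0$ on $\pt Q$.
\end{lem}

We use two standard local results. Consider an $H^1$ weak solution of a scalar uniformly elliptic equation $\pt_i(a^{ik}\pt_kh)+b^i\pt_ih+b^0h=F$ in a domain $\mc O$. Suppose that it vanishes on a flat, relatively open, possibly empty part $T$ of $\pt\mc O$.
\begin{itemize}
\item[(R1)] If the coefficients are smooth and $F\in C^\alpha(\ol{\mc O})$, then $h$ is $C^{2,\alpha}$ on compact subsets of $\mc O\cup T$, with norm at most $C(\sup|h|+\|F\|_{C^\alpha})$ \cite[Chapters 6 and 8]{GT}.
\item[(R2)] If the $a^{ik}$ are $C^\alpha$, the other coefficients are bounded, and $F$ is the divergence of a $C^\alpha$ vector field, then $h$ is $C^{1,\alpha}$ on compact subsets of $\mc O\cup T$ \cite[Corollary 8.36]{GT}.
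\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemdirichlet}]
Uniqueness follows from the maximum principle in $Q\cap\{y>0\}$, because $z$ vanishes on the boundary of this set and the coefficient of $z$ is negative. We prove existence. In this proof constants may depend on $F$.

1. The axis. On $(r_s,r_1)\times\Sigma$, consider the equation
\[
(\beta Z_t)_t+a\Delta_{S^2}Z=F(t,\theta)\cos\vphi,
\]
which has smooth coefficients. Since $|F|\le C/d$, Hardy's inequality shows that the right side is in $H^{-1}$. The Lax--Milgram theorem gives a unique solution $Z\in H_0^1$. Since $F$ vanishes on the axis, the right side is $C^\alpha$ away from the wall (see \eqref{lift}). By (R1), $Z$ is $C^{2,\alpha}$ away from the wall, up to the ends $t=r_s$ and $t=r_1$.

By uniqueness, $Z$ inherits from $\cos\vphi$ the identities
\[
Z(-\vphi)=Z(\vphi),\qquad Z(\vphi+\vphi_0)+Z(\vphi-\vphi_0)=2Z(\vphi)\cos\vphi_0.
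\]
Taking $\vphi=0$ shows that $Z=z(t,\theta)\cos\vphi$. The restriction of $Z$ to the meridian plane $\vphi\in\{0,\pi\}$ is the odd extension of $z$. Thus $z$ is odd, is $C^{2,\alpha}$ away from $y=\pm\theta_1$, and solves $\mc Az=F$.

2. The wall and the corners. Extend $z$ and $F$ by odd reflection across $y=\theta_1$ to $Q^*=(r_s,r_1)\times(\theta_1/2,3\theta_1/2)$. Then $z\in H^1(Q^*)$ vanishes on the two ends. It is a weak solution of
\[
(\beta z_t)_t+(az_y)_y+b_1z_y+b_0z=F,
\]
where $b_1$ is the odd extension of $a\cot y$ and $b_0$ is the even extension of $-a/\sin^2y$. Indeed, only the odd part of a test function contributes, and that part vanishes on $y=\theta_1$.

Extend $F$ by zero outside $Q^*$. Since $|F|\le C|y-\theta_1|^{\alpha-1}$, the integral of $|F|$ over any disc of radius $s$ is at most $Cs^{1+\alpha}$. The field $\mathbf N=\frac{x}{2\pi|x|^2}*F$ satisfies $\Div\mathbf N=F$. If $|x-x'|=s$, then summing over dyadic annuli about $x$ and $x'$ gives
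\[
|\mathbf N(x)-\mathbf N(x')|\le C\sum_{2^i\le8s}2^{-i}2^{i(1+\alpha)}+Cs\sum_{2^i\ge s}2^{-2i}2^{i(1+\alpha)}\le Cs^\alpha.
\]
So (R2) applies in $Q^*$. Together with Step 1, it gives $z\in C^{1,\alpha}(\ol Q)$.

3. Second derivatives. Let $x\in Q$, suppose that $s=d(x)$ is small, and let $\mc O=B_{s/2}(x)\cap Q$. If the disc $B_{s/2}(x)$ meets an end of $Q$, choose a point $x_*$ of that end in the disc. Otherwise let $x_*=x$. Let $\ell$ be the first order Taylor polynomial of $z$ at $x_*$. In the first case $\ell$ vanishes on that end, as $z$ does. On $\mc O$ we have
\[
|z-\ell|\le Cs^{1+\alpha},\qquad |\mc A(z-\ell)|\le Cs^{\alpha-1},\qquad [\mc A(z-\ell)]_{C^\alpha}\le Cs^{-1}.
\]
Rescale $\mc O$ to unit size and apply (R1) to $z-\ell$. This gives $|D^2z|\le Cs^{\alpha-1}$ and $[D^2z]_{C^\alpha}\le Cs^{-1}$ on $B_{s/4}(x)\cap Q$. For pairs with $|x-x'|\ge\frac14\min\{d(x),d(x')\}$, the weighted H\"older quotient of $D^2z$ is controlled by the first of these two bounds. Hence $z\in E_2$.
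\end{proof}

\subsection{Invertibility of $\mc L$}

\begin{prop}\label{propinvert}
The operator $\mc L:\mc X\to\mc Y$ is an isomorphism.
\end{prop}

\begin{proof}
1. $\mc L$ is Fredholm of index zero. Define a bounded operator $\mc L_0$ by \eqref{L}, with $P$ replaced by $a\mc Dz-bg(0)$. We solve $\mc L_0(z,g)=(h_1,h_2,h_3)\in\mc Y$. The third equation says that $z_1=z(r_1,\cdot)$ is
\[
z_1(y)=\frac{1}{a(r_1)\sin y}\int_0^y\big(h_3(s)+b(r_1)g(0)\big)\sin s\,ds.
\]
This function is odd, and $z_1'\in E_1$ by the second part of Lemma \ref{lemspaces}(c). Since $b(r_1)>0$, the condition $z_1(\theta_1)=0$ determines $g(0)$. The first equation is $\mc Az=h_1$. Lemma \ref{lemdirichlet}, applied to $z-(1-\chi)z_1$, now determines $z$. The second equation then determines $g'\in E_1^{\rm odd}$. So $\mc L_0$ is bijective, and hence an isomorphism. The difference
\[
(\mc L-\mc L_0)(z,g)=\big(-bg',\ 0,\ -b(r_1)(g-g(0))\big)
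\]
has norm at most $C\|g'\|_0$, so it is compact by Lemma \ref{lemspaces}(b).

2. $\mc L$ is injective. Let $\mc L(z,g)=0$, and write $\langle h,\tilde h\rangle=\int_0^{\theta_1}h\tilde h\sin y\,dy$. The Neumann Laplacian of $\Sigma$ has compact resolvent and commutes with rotations about the axis. So its axisymmetric eigenfunctions are complete for this inner product. Let $Y$ be one of them. It is smooth and even, and
\[
\mc DY'=-\lambda Y,\qquad Y'(\theta_1)=0,\qquad\lambda\ge0.
\]
Put $\zeta(t)=\langle z(t,\cdot),Y'\rangle$ and $g_Y=\langle g,Y\rangle$, and choose the sign of $Y$ so that $g_Y\ge0$. Since $|D^2z|\le Cd^{\alpha-1}$ is integrable in $y$, we have $\zeta\in C^2([r_s,r_1])$. Integration by parts gives $\langle\mc Dz,Y\rangle=-\zeta$, and $\langle h',Y'\rangle=\lambda\langle h,Y\rangle$ for $h\in E_1(I)$. Pair the three entries of \eqref{L} with $Y'$, $Y'$ and $Y$. We obtain
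\[
(\beta\zeta')'=\lambda(a\zeta+bg_Y),\qquad (\beta\zeta')(r_s)=\lambda\kappa g_Y,\qquad (a\zeta+bg_Y)(r_1)=0.
\]
Since $\zeta(r_s)=0$, the first two relations give the Volterra equation
\[
\zeta(t)=\lambda\int_{r_s}^t\frac1{\beta(s)}\Big(\kappa g_Y+\int_{r_s}^s(a\zeta+bg_Y)\Big)\,ds.
\]
Its Picard iterates starting from $0$ are nonnegative, so $\zeta\ge0$. The third relation now forces $g_Y=0$. This holds for every $Y$, including the constant one, so $g=0$. Then $\mc L_0(z,0)=\mc L(z,0)=0$, and $z=0$ by Step 1.
\end{proof}

\section{Determination of the Shock and the Subsonic Flow}\label{secproof}

\subsection{Proof of Theorem \ref{mainthm} (Existence)}\label{subexist}
Let $W=U_--U_0^-$, regarded as a function on the rectangle $[r_0,r_1]\times\ol I$. Its $C^{2,\alpha}$ norm is at most $C\sigma$. For small $v$, the curve $\xi_v=(\hat R,\hat\Theta)$ lies in this rectangle. It depends affinely and continuously on $v$ as an element of $C^{1,\alpha}(\ol I)$. Put $V(v)=W\circ\xi_v$. Then
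\[
V(v)-V(\tilde v)=\int_0^1\nabla W\big(s\xi_v+(1-s)\xi_{\tilde v}\big)\,ds\cdot(\xi_v-\xi_{\tilde v}).
\]
Since $\nabla W\in C^{1,\alpha}$ and $C^{1,\alpha}(\ol I)\subset E_1(I)$, we obtain
\begin{equation}\label{V}
\|V(v)\|_1\le C\sigma,\qquad \|V(v)-V(\tilde v)\|_1\le C\sigma\|v-\tilde v\|.
\end{equation}
By definition, $U[v]=U[v,V(v)]$ and
\[
\mc F(v)=\mc G(v,V(v))-\Big(0,\ 0,\ \frac{r_1^2}{m_0}(p_{ex}-p_c)\Big).
\]
The last term does not depend on $v$. This is what the labelling at the exit achieves.

Consider $\mc T(v)=v-\mc L^{-1}\mc F(v)$ on the ball $\|v\|\le\delta$ of $\mc X$. By Lemma \ref{lemlinear}, we have $\|D_v\mc G-\mc L\|\le C(\delta+\sigma)$ and $\|D_V\mc G\|\le C$ when $\|v\|\le\delta$ and $\|V\|_1\le C\sigma$. Proposition \ref{propinvert} and \eqref{V} therefore give
\[
\|\mc T(v)-\mc T(\tilde v)\|\le C_1(\delta+\sigma)\|v-\tilde v\|,\qquad \|\mc T(0)\|\le C_1\sigma,
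\]
with $C_1$ depending only on the data. Fix a small $\delta$ with $C_1\delta\le\frac14$, and take $\sigma_0\le\delta$ with $C_1\sigma_0\le\delta/2$. Then $\mc T$ maps the ball into itself and has Lipschitz constant at most $\frac12$. Consequently,
\begin{equation}\label{zero}
\mc F\text{ has exactly one zero }v\text{ with }\|v\|\le\delta,\text{ and this zero satisfies }\|v\|\le2C_1\sigma.
\end{equation}

For this $v$, the map \eqref{X} is a $C\sigma$-map of $Q$ onto some $\Om_f$ with $\|f-r_s\|_2\le C\sigma$. Put $U=U[v]\circ X^{-1}$. By Lemma \ref{lemlinear}, Lemma \ref{lemspaces}(a) and \eqref{V}, we have $\|U[v]-U_0^+(R)\|_1\le C\sigma$. Lemma \ref{lemspaces}(d),(e) turns these bounds into \eqref{estimate}. After $\sigma_0$ is decreased if necessary, Lemma \ref{lemequiv} shows that $(f,U)$ solves Problem \ref{pb1}.\qed

\subsection{Proof of Theorem \ref{mainthm} (Uniqueness)}\label{subunique}
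Let $(f,U)$ be any solution of Problem \ref{pb1} with $\|f-r_s\|_2+\|U-U_0^+\|_1\le\eps$, where $\eps$ is small. We show that it comes from a small zero of $\mc F$.

1. A regular label for the streamlines. By the slip condition, the stream function is constant on the wall. Write this constant as $\mu(1-\cos\theta_1)$, and let $\tilde\psi=\psi\circ T_f$. By \eqref{psi}, $\nabla\tilde\psi/\sin\theta$ is within $C\eps$ of $(0,m_0)$ in $E_1(Q)$. Integrating in $\theta$ gives $|\mu-m_0|\le C\eps$, and so
\begin{equation}\label{gradpsi}
\nabla\tilde\psi=\mu\sin\theta\,\big((0,1)+H\big),\qquad\|H\|_1\le C\eps.
\end{equation}
Apply Lemma \ref{lemspaces}(c) to $\tilde\psi-\mu(1-\cos\theta)$. Since $\sin^2\theta=(1-\cos\theta)(1+\cos\theta)$, the even function $\omega=\tilde\psi/(\mu(1-\cos\theta))$ satisfies $\|\omega-1\|_1\le C\eps$. As $\theta_1<\pi$, we may define
\[
\eta=2\arcsin\big(\sqrt\omega\,\sin(\theta/2)\big).
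\]
This function is odd, equals $\pm\theta_1$ on $\theta=\pm\theta_1$, and satisfies $\tilde\psi=\mu(1-\cos\eta)$. Differentiating the last identity and using \eqref{gradpsi}, we find
\[
\nabla\eta=\frac{\sin\theta}{\sin\eta}\big((0,1)+H\big),\qquad
\frac{\sin\theta}{\sin\eta}=\frac{\cos(\theta/2)}{\sqrt{\omega\,(1-\omega\sin^2(\theta/2))}}.
\]
The last expression is a smooth function of $(\omega,\theta)$ which equals $1$ when $\omega=1$. By Lemma \ref{lemspaces}(a), $\|\eta-\theta\|_2\le C\eps$.

2. Normalization at the exit. We now use Lemma \ref{lemspaces}(d) repeatedly. The maps $Y_1(t,\theta)=(t,\eta(t,\theta))$ and $Y_2(t,\theta)=(t,\eta(r_1,\theta))$ are $C\eps$-maps of $Q$ onto itself. Let $\mathsf y(r,\theta)$ be the second component of $Y_2^{-1}\circ Y_1\circ T_f^{-1}$. Then $\mathsf y(r_1,\theta)=\theta$, and $\psi=\mu(1-\cos\eta(r_1,\mathsf y))$ is a function of $\mathsf y$.

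The map $Y_3(r,\theta)=(r,\mathsf y(r,\theta))$ is a $C\eps$-map of $\Om_f$ onto some $\Om_{\tilde f}$. Therefore $X=(R,\Theta):=Y_3^{-1}\circ T_{\tilde f}$ is a $C\eps$-map of $Q$ onto $\Om_f$. With $g=\tilde f-r_s$, it satisfies
\[
R=t+\chi(t)g(y),\qquad \Theta(r_1,y)=y,\qquad \mathsf y\circ X=y.
\]
So $X$ has the form \eqref{X}, with $z=\Theta-\Theta(r_s,\cdot)$. Moreover $v=(z,g)\in\mc X$, $\|v\|\le C\eps$, and $\psi\circ X$ depends only on $y$.

3. Conclusion. By Lemma \ref{lemequiv}, $\mc F(v)=0$ and $U=U[v]\circ X^{-1}$. Fix $\eps_0$ so small that the argument above applies and gives $\|v\|\le\delta$ for $\eps=\eps_0$. By \eqref{zero}, $(f,U)$ is the solution constructed in \S\ref{subexist}. Finally, decrease $\sigma_0$ so that $C_0\sigma_0\le\eps_0$.\qed

\section{Appendix}\label{secappendix}

\begin{proof}[Proof of Lemma \ref{lemspaces}]
(a) Take two points of $Q$ at a small distance $s$. Move each of them by $s$ in the direction of the axis, and join the new points by a segment. The integral of $d^{\alpha-1}$ along the resulting path is at most $Cs^\alpha$. Since $T_f$ is bi-Lipschitz and preserves $d$, such paths exist in $\Om_f$ too. As $|\nabla h|\le\|h\|_1d^{\alpha-1}$, we get $E_1\subset C^\alpha$.

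The bound $\|hF\|_0\le C\|h\|_{C^\alpha}\|F\|_0$ is immediate from \eqref{norms}. It gives $C^\alpha\subset E_0$ and, with the product rule, the bound for products in $E_1$. With the chain rule, it shows that $\|H(h)\|_1$ is bounded for $h$ near $h_0$. Taylor's formula with integral remainder then gives $H(h+e)=H(h)+H'(h)e+O(\|e\|_1^2)$ in $E_1$. The same applies to every derivative of $H$, so the map is smooth.

(b) Let $d_*=\min\{d(x),d(x')\}$. Then $d\ge d_*$ between $x$ and $x'$, so
\[
|h(x)-h(x')|\le(2\sup|h|)^{1-\alpha}\big(\|h\|_1d_*^{\alpha-1}|x-x'|\big)^\alpha.
\]
Hence $\|h\|_0\le C(\sup|h|)^{1-\alpha}\|h\|_1^\alpha$. Compactness follows from (a) and the Arzel\`a--Ascoli theorem.

(c) Both bounds are clear on $|\theta|>\theta_1/3$. On $|\theta|<2\theta_1/3$ the norms are ordinary H\"older norms, and the bounds follow from
\[
\frac{h(t,\theta)}{\theta}=\int_0^1h_\theta(t,s\theta)\,ds,\qquad
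\frac{\phi(t,\theta)}{\theta^2}=\int_0^1H_2(t,s\theta)\frac{\sin s\theta}{\theta}\,ds,
\]
where $H_2$ is the second component of $H$.

(d) Let $Y$ be a Lipschitz map between two of the sets $I$, $\Om_f$, $\Om_{\tilde f}$, with $d\circ Y$ comparable to $d$. By \eqref{norms}, composition with $Y$ is bounded on $E_0$. By (a) and the formula $\nabla(h\circ Y)=(\nabla h\circ Y)DY$, it is bounded on $E_1$ if $DY\in C^\alpha$, and on $E_2$ if $DY\in E_1$. Suppose also that $Y$ is a bi-Lipschitz bijection with $\|Y-\mathrm{id}\|_2\le C\eps$. The formula $D(Y^{-1})=(DY)^{-1}\circ Y^{-1}$ shows first that $D(Y^{-1})$ is bounded in $C^\alpha$. Then, by (a) and the $E_1$ bound just proved, it shows that $\|Y^{-1}-\mathrm{id}\|_2\le C\eps$.

Now let $X$ be an $\eps$-map. Any two points of $\Om_f$ are joined by a path of length comparable to their distance. So $X-\mathrm{id}$ has Lipschitz constant at most $C\eps$, and $X$ is bi-Lipschitz onto its image. Put $(\xi_1,\xi_2)(\theta)=X(f(\theta),\theta)$. Then $\xi_2$ is an increasing bijection of $\ol I$, and by the previous paragraph $\tilde f=\xi_1\circ\xi_2^{-1}$ satisfies $\|\tilde f-r_s\|_2\le C\eps$. The injective map $X$ takes the Jordan curve $\pt\Om_f$ onto $\pt\Om_{\tilde f}$, so it takes $\ol{\Om_f}$ onto $\ol{\Om_{\tilde f}}$. It takes walls onto walls, so $d\circ X$ is comparable to $d$. The previous paragraph now applies to $X$. For compositions, use $X\circ\tilde X-\mathrm{id}=(X-\mathrm{id})\circ\tilde X+(\tilde X-\mathrm{id})$.

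(e) This is a weighted form of the usual parity conditions at the axis (cf.\ \cite{LW}). The distance to the wall is comparable to $\theta_1-|\theta|$, so restriction to the meridian plane is bounded. For the converse, let $h\in E_0(\Om_f)$ vanish on the axis, and let $n\in\{1,2\}$. Then $d|h|\le C\|h\|_0|\theta|^\alpha$, and so
\begin{equation}\label{lift}
d\,|h(r,\theta)|\,|e^{in\vphi}-e^{in\vphi'}|\le C\|h\|_0\,|\theta e^{i\vphi}-\theta e^{i\vphi'}|^\alpha.
\end{equation}
To compare two points of $\n_f^+$, first change $\vphi$ at the point nearer to the axis, and then change $(r,\theta)$. By \eqref{lift}, the norm of $he^{in\vphi}$ in $E_0(\n_f^+)$ is at most $C\|h\|_0$. For $n=0$ this is true without the vanishing condition.

The variables $r$ and $\zeta=\theta e^{i\vphi}$ are smooth coordinates on $\ol\n$, and
\[
2\pt_{\bar\zeta}h=h_\theta e^{i\vphi},\qquad
2\pt_\zeta(he^{i\vphi})=h_\theta+\frac h\theta,\qquad
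2\pt_{\bar\zeta}(he^{i\vphi})=\Big(h_\theta-\frac h\theta\Big)e^{2i\vphi}.
\]
If $h\in E_1(\Om_f)$ is even, then $h_\theta$ vanishes on the axis, so $h\in E_1(\n_f^+)$. If it is odd, then $h/\theta\in E_0$ by (c), transferred to $\Om_f$ by $T_f$. Since $h_r$ and $h_\theta-h/\theta$ vanish on the axis, we get $he^{i\vphi}\in E_1(\n_f^+)$. Both inclusions are bounded, and the same holds on $\Sigma$. The odd case, applied to $h'$, handles even functions $h\in E_2(I)$. Flows are covered because the Cartesian components of $\bu$ are given by
\[
u_1+iu_2=(u_r\sin\theta+u_\theta\cos\theta+iu_\vphi)e^{i\vphi},\qquad u_3=u_r\cos\theta-u_\theta\sin\theta.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. Bae and M. Feldman, \emph{Transonic shocks in multidimensional divergent nozzles}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 777--840.

\bibitem{BW} M. Bae and S. Weng, \emph{3-D axisymmetric subsonic flows with nonzero swirl for the compressible Euler--Poisson system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 161--186.

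\bibitem{ChF} G.-Q. Chen and M. Feldman, \emph{Multidimensional transonic shocks and free boundary problems for nonlinear equations of mixed type}, J. Amer. Math. Soc. \textbf{16} (2003), 461--494.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{LXY10} J. Li, Z. Xin and H. Yin, \emph{On transonic shocks in a conic divergent nozzle with axi-symmetric exit pressures}, J. Differential Equations \textbf{248} (2010), 423--469.

\bibitem{LXY13} J. Li, Z. Xin and H. Yin, \emph{Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 533--581.

\bibitem{LW} J.-G. Liu and W.-C. Wang, \emph{Characterization and regularity for axisymmetric solenoidal vector fields with application to Navier--Stokes equation}, SIAM J. Math. Anal. \textbf{41} (2009), 1825--1850.

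\bibitem{LXuY} L. Liu, G. Xu and H. Yuan, \emph{Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations}, Adv. Math. \textbf{291} (2016), 696--757.

\bibitem{LY} L. Liu and H. Yuan, \emph{Stability of cylindrical transonic shocks for the two-dimensional steady compressible Euler system}, J. Hyperbolic Differ. Equ. \textbf{5} (2008), 347--379.

\bibitem{HPark} H. Park, \emph{Transonic shocks for three-dimensional axisymmetric flows in divergent nozzles}, arXiv:2304.08100.

\bibitem{Park} Y. Park, \emph{3-D axisymmetric transonic shock solutions of the full Euler system in divergent nozzles}, Arch. Ration. Mech. Anal. \textbf{240} (2021), doi:10.1007/s00205-021-01618-7; arXiv:1908.04945.

\bibitem{Weng} S. Weng, \emph{Three dimensional spherical transonic shock in a hemispherical shell}, arXiv:2503.14886.

\bibitem{WXX} S. Weng, C. Xie and Z. Xin, \emph{Structural stability of the transonic shock problem in a divergent three-dimensional axisymmetric perturbed nozzle}, SIAM J. Math. Anal. \textbf{53} (2021), 279--308; arXiv:1908.01694.

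\bibitem{XY} Z. Xin and H. Yin, \emph{Transonic shock in a nozzle I: Two-dimensional case}, Comm. Pure Appl. Math. \textbf{58} (2005), 999--1050.

\bibitem{Yuan} H. Yuan, \emph{A remark on determination of transonic shocks in divergent nozzles for steady compressible Euler flows}, Nonlinear Anal. Real World Appl. \textbf{9} (2008), 316--325.

\end{thebibliography}

\end{document}
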